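\documentclass[11pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{On the LEF Property of Topological Full Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Grigorchuk and Medynets that the topological full group $[[T]]$ of a Cantor minimal system is locally embeddable into finite groups. We write $T$ as a uniform limit of permutations with finite orbits and substitute these permutations for $T$ in the formula $g(x)=T^{f_g(x)}(x)$. The resulting maps converge to $g$, and this single fact gives both the multiplicativity and the injectivity of the local embeddings.
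\end{abstract}

\maketitle

\section{Introduction}

The aim of this paper is to show that the topological full group $[[T]]$ of a Cantor minimal system $(X,T)$ can be approximated by finite groups for a simple reason: the multiplication table of $[[T]]$ is stable under small perturbations of $T$. No knowledge of Cantor dynamics is assumed.

The group $[[T]]$ consists of the homeomorphisms of $X$ that are locally powers of $T$. It determines the system up to flip conjugacy \cite{GPS}, it is amenable \cite{JM}, and its commutator subgroup is simple \cite{Matui}. R.~Grigorchuk and K.~Medynets \cite{GM} proved that {\it $[[T]]$ is locally embeddable into finite groups} (LEF). They build a refining sequence of Kakutani-Rokhlin partitions, factor each element uniquely into a permutation and a rotation, and then discard the rotation.

The shortest earlier proof known to us is due to G.~Elek \cite[Section 4]{Elek}. He codes one orbit by the displacements of a finite set of generators, shows that the code is repetitive, and reduces the action on the orbit modulo a suitable integer. This integer must be large compared with the displacements, the code must repeat on a window around it, and the resulting cycle must detect every element of a given ball. It then remains to check that the reduced maps form a local embedding. That check is left to the reader in \cite{Elek} and is carried out, in quantitative form for subshifts, by H.~Bradford and D.~Dona \cite{BD}. Another proof appears in \cite{Cornulier}. X.~Ma \cite{Ma} extended the theorem to minimal topologically free actions that are residually finite in the sense of \cite{KN}, that is, approximable by actions on finite sets.

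Like \cite{GM} and \cite{Elek}, we close orbit segments into cycles, and we arrive at essentially the same finite permutations (Remark \ref{RemarkComparison}). The periodic approximation of $T$ is also known \cite[Section 2]{BDK}. Our contribution is the reason why these permutations work. When all orbits are closed up at once, each $g\in[[T]]$ yields maps $g_n$ defined on the whole of $X$, and {\it $g_n$ converges uniformly to $g$}. Distinct elements stay distinct because their limits differ. Products are preserved because orbit cocycles are locally constant. Thus we need no factorization, no coding of orbits, no generating set, no condition on the lengths of the cycles, and no case analysis near their ends.

The paper is organized as follows. Section \ref{SectionStatement} contains the definitions, the theorem, and its standard consequences. In Section \ref{SectionPeriodic} we approximate $T$, and in Section \ref{SectionCocycles} we approximate the elements of $[[T]]$. The theorem is deduced in Section \ref{SectionApplications}. Its proof relies on no outside results beyond basic properties of compact metric spaces.

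\section{Full Groups and Local Embeddings}\label{SectionStatement}

Let $X$ be a Cantor set with a compatible metric $d$. Let $T:X\to X$ be a {\it minimal} homeomorphism, so that $\emptyset$ and $X$ are the only closed invariant sets. In particular, $T$ has no finite orbits.

\begin{definition}
The {\it topological full group} $[[T]]$ is the group of all homeomorphisms $g$ of $X$ of the form $g(x)=T^{f_g(x)}(x)$, where $f_g:X\to\mathbb Z$ is continuous. The function $f_g$ is called the {\it orbit cocycle} of $g$.
\end{definition}

Since all orbits are infinite, $f_g$ is determined by $g$. Hence $f_{id}=0$ and
\begin{equation}\label{EqCocycle}
f_{gh}=f_g\circ h+f_h .
\end{equation}

\begin{definition}[\cite{VG}]
A group $G$ is {\it LEF} if for every finite set $F\subset G$ there are a finite group $H$ and a map $\varphi:G\to H$ that is injective on $F$ and satisfies $\varphi(gh)=\varphi(g)\varphi(h)$ for all $g,h\in F$.
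\end{definition}

\begin{theorem}[Grigorchuk--Medynets]\label{TheoremMain}
For every Cantor minimal system $(X,T)$, the group $[[T]]$ is LEF.
\end{theorem}

We recall two consequences drawn in \cite{GM}. First, $[[T]]$ and its commutator subgroup $[[T]]'$ are sofic, because the LEF property passes to subgroups and implies soficity \cite[Corollary 7.5.11]{CC}. Second, if $(X,T)$ is a minimal subshift, then the infinite, finitely generated, simple group $[[T]]'$ \cite{Matui} is not finitely presented, because finitely presented LEF groups are residually finite \cite{VG}. The second fact was first proved in \cite{Matui}.

\section{Periodic Approximations}\label{SectionPeriodic}

For arbitrary maps $A,B:X\to X$, set $D(A,B)=\sup_{x\in X}d(Ax,Bx)$. We write $A_n\to A$ if $D(A_n,A)\to0$. A {\it permutation} of $X$ is any bijection $X\to X$, not necessarily continuous.

\begin{lemma}\label{LemmaPeriodic}
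There are permutations $S_n$ of $X$, all of whose orbits are finite, such that $S_n\to T$.
\end{lemma}

\begin{proof}
Let $U$ be a non-empty open set of diameter less than $1/n$. By minimality the sets $T^jU$, $j\in\mathbb Z$, cover $X$, and by compactness finitely many of them do. So every $T$-orbit visits $U$ with bounded gaps in both directions. Cut each orbit just before each visit. This splits $X$ into finite blocks $\{u,Tu,\ldots,T^{k-1}u\}$ with $u,T^ku\in U$. Let $S_n$ agree with $T$ on each block, except that it sends the last point to $u$ instead of $T^ku$. The orbits of $S_n$ are the blocks, and $D(S_n,T)\le \operatorname{diam}U<1/n$.
\end{proof}

We fix such a sequence $\{S_n\}$. The way it was constructed plays no role in the rest of the proof.

\begin{lemma}\label{LemmaPowers}
For every $j\in\mathbb Z$ we have $S_n^j\to T^j$.
\end{lemma}

\begin{proof}
Since $S_n$ is onto, $D(S_n^{j+1},T^jS_n)=D(S_n^j,T^j)$. Since $T^j$ is uniformly continuous, $T^jS_n\to T^{j+1}$. Hence $S_n^{j+1}\to T^{j+1}$ if and only if $S_n^j\to T^j$. The case $j=0$ is trivial, and induction in both directions gives the rest.
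\end{proof}

\section{Orbit Cocycles and Permutations}\label{SectionCocycles}

We now keep the orbit cocycles and replace $T$ by $S_n$.

\begin{definition}
For $g\in[[T]]$, define the map $g_n:X\to X$ by
$$g_n(x)=S_n^{f_g(x)}(x).$$
\end{definition}

\begin{proposition}\label{PropositionKey}
Let $g,h\in[[T]]$. Then

(1) $g_n\to g$;

(2) $g_nh_n=(gh)_n$ for all sufficiently large $n$.
\end{proposition}

\begin{proof}
(1) The function $f_g$ takes finitely many values, so Lemma \ref{LemmaPowers} gives
$$D(g_n,g)\le\max_{j\in f_g(X)}D(S_n^j,T^j)\to 0.$$

(2) The function $f_g$ is uniformly continuous and integer-valued, and $h_n\to h$ by (1). Hence $f_g\circ h_n=f_g\circ h$ for all large $n$. For such $n$ and every $x\in X$, Equation (\ref{EqCocycle}) gives
\[
g_n(h_nx)=S_n^{f_g(h_nx)+f_h(x)}(x)=S_n^{f_g(hx)+f_h(x)}(x)=(gh)_n(x).\qedhere
\]
\end{proof}

\section{Applications}\label{SectionApplications}

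\begin{proof}[Proof of Theorem \ref{TheoremMain}]
Let $F\subset[[T]]$ be finite. We may assume that $F=F^{-1}$. By Proposition \ref{PropositionKey}, we can fix $n$ such that for all $g,h\in F$,
$$g_nh_n=(gh)_n,\qquad\text{and}\qquad g_n\neq h_n\ \text{ if }g\neq h.$$
For each pair $g\ne h$ in $F$, choose a point where $g_n$ and $h_n$ differ. Let $E$ be the union of the $S_n$-orbits of these points. The set $E$ is finite, and by definition every map $g_n$ sends it into itself.

If $g\in F$, then $(g^{-1})_ng_n=(id)_n=id$, so $g_n|_E$ is a permutation of $E$. Hence so is $(gh)_n|_E=g_nh_n|_E$ for $g,h\in F$. Define $\varphi:[[T]]\to \operatorname{Sym}(E)$ by $\varphi(g)=g_n|_E$ for $g\in F\cup F\cdot F$, and $\varphi(g)=id$ otherwise. Then $\varphi$ is injective on $F$, and $\varphi(gh)=\varphi(g)\varphi(h)$ for all $g,h\in F$.
\end{proof}

Minimality was used only to exclude finite orbits and to prove Lemma \ref{LemmaPeriodic}. So the same argument gives the following statement.

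\begin{corollary}
Let $T$ be a homeomorphism of a Cantor set without finite orbits. If $T$ is a uniform limit of permutations all of whose orbits are finite, then $[[T]]$ is LEF.
\end{corollary}

\begin{remark}\label{RemarkComparison}
Suppose that the set $U$ in Lemma \ref{LemmaPeriodic} is the base of a sufficiently fine Kakutani-Rokhlin partition. Then $g_n$ is the permutation factor of $g$ constructed in \cite[Section 4]{GM}. On a single block, identified with $\mathbb Z/k\mathbb Z$, it is the map $i\mapsto i+f_g(T^iu) \bmod k$, which is the formula used in \cite{Elek}. Proposition \ref{PropositionKey} replaces the combinatorial analysis of these maps in both papers. That analysis does give information which the LEF property does not require, namely the description of the rotation factor in \cite{GM} and the bounds on the size of the finite groups in \cite{BD}.
\end{remark}

\end{document}
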